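\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aC}{\alpha^{\mathbb{C}}}
\newcommand{\I}{\mathrm{i}\mkern1mu}
\newcommand{\e}{\mathrm{e}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Autr}{\mathrm{Aut}_{\mathrm{red}}(X)}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the convexity of the complexified K-energy}
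\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Scarpa proved that the scalar curvature equation with B-field is the Euler-Lagrange equation of a functional that is convex along geodesics of almost calibrated potentials. We give a short proof of this theorem. The original eigenvalue computation is replaced by a single identity, obtained by taking gradients with respect to the complexified K\"ahler form itself. From the same identity we deduce that solutions are unique modulo reduced automorphisms. One argument covers the surfaces and toric manifolds treated by Scarpa, as well as every class of supercritical phase in any dimension.
\end{abstract}

\section{Introduction and main results}

Throughout, $X$ is a compact connected complex manifold of dimension~$n$, with a K\"ahler class~$\alpha$ and an arbitrary real $(1,1)$-class~$\beta$. A \emph{representative} of the complexified K\"ahler class $\aC=\beta+\I\alpha$ is a $(1,1)$-form $\Omega=B+\I\omega$ with $B\in\beta$ real and $\omega\in\alpha$ K\"ahler. Mirror symmetry leads one to look for a preferred representative. A candidate is provided by the \emph{scalar curvature equation with B-field} of Schlitzer and Stoppa~\cite{SchS},
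\begin{equation}\label{eq:main}
s(\omega)=c+\rho,\qquad\text{where}\quad\rho\coloneqq\gamma\,\frac{\Omega^n}{\omega^n}.
\end{equation}
Here $s(\omega)=\tr_\omega\mathrm{Ric}(\omega)$, and the constants $c\in\R$ and $\gamma=\abs{\gamma}\e^{-\I\hat\vartheta}\neq0$ are such that the two sides have the same integral against~$\omega^n$. This condition is cohomological, and it makes $\gamma(\aC)^n$ real. A representative is \emph{almost calibrated} if $\Re\rho>0$.

Fix a representative $\Omega_*=B_*+\I\omega_*$. Every other one is $\Omega_\varphi=\Omega_*+\I\del\delbar\varphi$ for a \emph{potential} $\varphi=u+\I v$, where $u$ is any smooth real function and $v$ lies in the space~$\m K$ of K\"ahler potentials of~$\omega_*$. Following~\cite{Sca}, a smooth path of almost calibrated potentials is a \emph{geodesic} if, with $\Omega=\Omega_{\varphi_t}$,
\begin{equation}\label{eq:geod}
\ddot v=\abs{\del\dot v}^2_\omega,\qquad
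\Re\left[\gamma\left(\ddot\varphi\,\Omega^n-n\,\I\del\dot\varphi\wedge\delbar\dot\varphi\wedge\Omega^{n-1}\right)\right]=0.
\end{equation}
Our purpose is to give a short proof of the main theorem of that paper.

\begin{thm}[{Scarpa~\cite[Theorem~1.1]{Sca}}]\label{thm:convex}
Equation~\eqref{eq:main} is the Euler-Lagrange equation of a real functional~$\tilde{\m M}$ on the representatives of~$\aC$, and $\tilde{\m M}$ is convex along every geodesic of almost calibrated potentials.
\end{thm}

The proof in~\cite{Sca}, the only one we know of, diagonalises $B$ with respect to~$\omega$. It expands the geodesic equation and the second variation in terms of the eigenvalues and the phase, solves the former for~$\ddot u$, substitutes into the latter, and regroups the outcome as a sum of squares. All of these steps can be dropped. The complex gradient of~$\dot\varphi$ with respect to~$\Omega$ produces the square directly (Lemma~\ref{lem:key}), and the geodesic equation is then used only to divide one complex number by another. The entire proof is in Section~\ref{sec:energy}, which is independent of the other sections. It quotes only Mabuchi's variation formulas for the ordinary K-energy, which~\cite{Sca} also takes as known.

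For fixed~$\omega$, the convexity is due to Collins and Yau~\cite{CY}, and its mirror counterpart to Solomon~\cite{Sol}. Lemma~\ref{lem:key} is a form of a classical fact: a Schur complement of a matrix with semipositive imaginary part again has semipositive imaginary part. Rubinstein and Solomon~\cite{RS} use a Schur complement in a similar way, with a fixed background metric, to study the space-time Lagrangian angle.

Lemma~\ref{lem:key} holds along arbitrary paths, and so it also applies to the uniqueness problem.

\begin{thm}\label{thm:unique}
Suppose that either
\begin{enumerate}
\item[(a)] $\aC$ has supercritical phase (Definition~\ref{def:super}), or
\item[(b)] $n=2$ and $\beta\sin\hat\vartheta-\alpha\cos\hat\vartheta$ is a K\"ahler class.
\end{enumerate}
Then any two almost calibrated solutions of~\eqref{eq:main} in~$\aC$ differ by an element of the reduced automorphism group~$\Autr$.
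\end{thm}

This contains~\cite[Theorem~1.2]{Sca}, where two separate arguments prove case~(b) and, for torus-invariant solutions on toric manifolds, case~(a). The general case of~(a) appears to be new. It confirms in the supercritical range the uniqueness expected by Scarpa and Stoppa~\cite{ScS}.

We prove Theorem~\ref{thm:unique} in Section~\ref{sec:unique}. The deep inputs are those already used in~\cite{Sca}: existence theorems for the B-field, Chen's weak geodesics~\cite{Che00}, and the convexity theorem of Berman and Berndtsson~\cite{BB}. We first eliminate~$B$, as Scarpa does along smooth K\"ahler geodesics. Reduced functionals of this kind have been combined with weak or approximate geodesics in~\cite{AGGPY} and~\cite{PY}, to prove uniqueness for gravitating vortices and for the K\"ahler-Yang-Mills equations in the absence of infinitesimal automorphisms. From~\cite{BB} we take the idea of applying convexity at a point close to a solution. We use it to show that the initial velocity of the weak geodesic between two solutions is a holomorphy potential. The auxiliary strictly convex functional and the reductivity of~$\Autr$ are then not needed.

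\section{The equation for the B-field}\label{sec:Bfield}

This section collects standard material, which is used only for Theorem~\ref{thm:unique}. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $B$ with respect to~$\omega$, then $\Omega^n/\omega^n=\prod_a(\lambda_a+\I)$. The \emph{phase}
\[
\Theta(\Omega)=\sum_a\arccot\lambda_a\in(0,n\pi)
\]
is a smooth branch of the argument of this function. An almost calibrated solution of~\eqref{eq:main} has $\rho$ real and positive, which we write as $\rho>0$. This is the \emph{deformed Hermitian Yang-Mills equation}; it says that $\Theta$ is a constant congruent to $\hat\vartheta$ modulo~$2\pi$.

Define real operators $P$ and $Q$ by $(P-\I Q)f=n\,\I\del\delbar f\wedge\Omega^{n-1}/\Omega^n$, and put $\Delta=\tr_\omega\I\del\delbar$. In a unitary frame diagonalising~$B$ we have $Qf=\sum_a(1+\lambda_a^2)^{-1}f_{a\bar a}$, so $Q$ is elliptic. Along a path of potentials,
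\begin{equation}\label{eq:lin}
\dot\rho/\rho=(P-\I Q)\dot\varphi-\Delta\dot v,\qquad\dot\Theta=P\dot v-Q\dot u.
\end{equation}

\subsection{Solvability for a varying K\"ahler form}

We shall use the hypotheses of Theorem~\ref{thm:unique} only through the following condition:
\begin{equation}\label{eq:D}
\text{for every K\"ahler form $\omega\in\alpha$ there is $B\in\beta$ with $\rho>0$.}\tag{D}
\end{equation}

\begin{definition}\label{def:super}
The class $\aC$ has \emph{supercritical phase} if it has a representative with $\rho>0$ and $\Theta\in(0,\pi)$.
\end{definition}

Such a class satisfies~\eqref{eq:D}, by the next theorem. The case of surfaces is checked in Section~\ref{sec:surfaces}.

\begin{thm}[{G.~Chen~\cite[Theorem~1.7]{Che21}; see also~\cite[Corollary~1.4]{CLT}}]\label{thm:dHYM}
Let $\theta\in(0,\pi)$. If the equation $\Theta(B+\I\omega)=\theta$ has a solution $B\in\beta$ for one K\"ahler form $\omega\in\alpha$, then it has a solution for every K\"ahler form in~$\alpha$.
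\end{thm}

We also need the following known facts (cf.~\cite{JY,Sca}), whose proof we recall.

\begin{lemma}\label{lem:uv}
Assume~\eqref{eq:D}. For each $v\in\m K$ there is exactly one $u=u(v)$ such that $\int_Xu\,\omega_*^n=0$ and $\Omega_{u+\I v}$ has $\rho>0$. It depends smoothly on~$v$.
\end{lemma}
\begin{proof}
Let $u$ and $u+f$ be two solutions. Integrating~\eqref{eq:lin} along the segment $u+tf$ shows that $\bigl(\int_0^1Q_t\,dt\bigr)f$ is constant. By the strong maximum principle, $f$ is constant.

For the same reason, the map $(f,\theta)\mapsto Qf+\theta$ from $(C^{k+2,1/2}/\R)\times\R$ to $C^{k,1/2}$ is injective for every~$k$. It has index zero, so it is invertible. The implicit function theorem therefore solves $\Theta(\Omega_{u+\I v})=\theta$ near a given solution, with $(u,\theta)$ smooth in~$v$. The constant $\theta$ is an argument of the nonzero number~$(\aC)^n$, so it does not vary, and the condition $\rho>0$ persists.
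\end{proof}

\section{The complexified K-energy}\label{sec:energy}

In this section we prove Theorem~\ref{thm:convex}. Write $\omega=\I g_{j\bar k}\,dz^j\wedge d\bar z^k$ and $\langle Y,W\rangle=g_{j\bar k}Y^j\overline{W^k}$. Along a smooth path of potentials $\varphi=u+\I v$, let $V=\nabla^{1,0}\dot v$, so that $g_{j\bar k}V^j=\del_{\bar k}\dot v$, and put
\[
\kappa=\ddot v-\abs{V}^2.
\]
The ordinary K-energy $\m M\colon\m K\to\R$ satisfies
\begin{equation}\label{eq:Mabuchi}
\del_t\m M=\int_X\dot v\,\bigl(c-s(\omega)\bigr)\,\omega^n,\qquad
\del_t^2\m M=\int_X\Bigl(\abs{\delbar V}^2+\kappa\,\bigl(c-s(\omega)\bigr)\Bigr)\,\omega^n,
\end{equation}
see~\cite{Mab86,Mab87} or~\cite[Chapter~4]{Sze}. In these references $c$ is the average scalar curvature. Any other value is obtained by adding a multiple of the Monge-Amp\`ere energy~$\m I$, for which $\del_t\m I=\int_X\dot v\,\omega^n$ and $\del_t^2\m I=\int_X\kappa\,\omega^n$.

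The functional of~\cite{Sca} can be written as
\[
\tilde{\m M}(\varphi)=\m M(v)+\Im\bigl(\gamma\,\m E(\varphi)\bigr),\qquad
\m E(\varphi)=\int_0^1\!\!\int_X\varphi\,\Omega_{r\varphi}^n\,dr.
\]
One integration by parts gives
\begin{equation}\label{eq:dE}
\del_t\m E=\int_0^1\!\!\int_X\dot\varphi\left(\Omega_{r\varphi}^n+nr\,\I\del\delbar\varphi\wedge\Omega_{r\varphi}^{n-1}\right)dr
=\int_0^1\del_r\Bigl(r\int_X\dot\varphi\,\Omega_{r\varphi}^n\Bigr)dr=\int_X\dot\varphi\,\Omega^n.
\end{equation}
Hence
\[
\del_t\tilde{\m M}=\Im\int_X\dot\varphi\,\bigl(c+\rho-s(\omega)\bigr)\,\omega^n.
\]
This vanishes when $\dot\varphi$ is constant on~$X$, so $\tilde{\m M}$ depends only on~$\Omega$. It vanishes for all complex functions~$\dot\varphi$ exactly when~\eqref{eq:main} holds. This proves the first assertion of Theorem~\ref{thm:convex}.

\subsection{The second variation}

Write $\Omega=\I\,\Omega_{j\bar k}\,dz^j\wedge d\bar z^k$, so that $\Omega_{j\bar k}=B_{j\bar k}+\I g_{j\bar k}$. Since $(B_{j\bar k})$ is Hermitian,
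\begin{equation}\label{eq:positive}
\Im\bigl(\Omega_{j\bar k}W^j\overline{W^k}\bigr)=\abs{W}^2\qquad\text{for all }W\in T^{1,0}X.
\end{equation}
In particular $(\Omega_{j\bar k})$ is invertible. We may thus define the complex analogues $Z$ and $S$ of $V$ and $\kappa$ by
\[
\Omega_{j\bar k}Z^j=\del_{\bar k}\dot\varphi,\qquad S=\ddot\varphi-Z(\dot\varphi).
\]
The first equation says $Z\lrcorner\,\Omega=\I\delbar\dot\varphi$. Contracting $Z$ into $\del\dot\varphi\wedge\Omega^n=0$, we find
\begin{equation}\label{eq:S}
S\,\Omega^n=\ddot\varphi\,\Omega^n-n\,\I\del\dot\varphi\wedge\delbar\dot\varphi\wedge\Omega^{n-1}.
\end{equation}
Differentiating~\eqref{eq:dE} and integrating by parts therefore gives
\begin{equation}\label{eq:ddE}
\del_t^2(\gamma\,\m E)=\int_X\rho\,S\,\omega^n.
\end{equation}

\begin{lemma}\label{lem:key}
Along any smooth path of potentials, $\Im S=\kappa+\abs{Z-V}^2$.
\end{lemma}
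\begin{proof}
Since $\bar Z(\dot\varphi)=\Omega_{j\bar k}Z^j\overline{Z^k}$, equation~\eqref{eq:positive} gives $\Im\bar Z(\dot\varphi)=\abs{Z}^2$. The vector field $Z+\bar Z$ is real, so
\[
\Im Z(\dot\varphi)+\abs{Z}^2=(Z+\bar Z)(\dot v)=2\Re\langle Z,V\rangle.
\]
Hence $\Im S=\ddot v+\abs{Z}^2-2\Re\langle Z,V\rangle=\kappa+\abs{Z-V}^2$.
\end{proof}

\subsection{Convexity along geodesics}

\begin{proof}[End of the proof of Theorem~\ref{thm:convex}]
By~\eqref{eq:S}, the geodesic equations~\eqref{eq:geod} say that $\kappa=0$ and $\rho S=\I\tau$ for a real function~$\tau$. Lemma~\ref{lem:key} gives
\[
\abs{Z-V}^2=\Im\frac{\I\tau}{\rho}=\tau\,\frac{\Re\rho}{\abs{\rho}^2}.
\]
Since $\Re\rho>0$, it follows from~\eqref{eq:Mabuchi} and~\eqref{eq:ddE} that
\[
\del_t^2\tilde{\m M}=\int_X\bigl(\abs{\delbar V}^2+\tau\bigr)\,\omega^n
=\int_X\Bigl(\abs{\delbar V}^2+\frac{\abs{\rho}^2}{\Re\rho}\,\abs{Z-V}^2\Bigr)\,\omega^n\geq0.\qedhere
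\]
\end{proof}

\begin{rmk}
The formula also shows that $\tilde{\m M}$ is affine along a geodesic exactly when, at each time, the two gradients $Z$ and $V$ are equal and holomorphic.
\end{rmk}

\section{Uniqueness modulo automorphisms}\label{sec:unique}

We now prove the conclusion of Theorem~\ref{thm:unique} under assumption~\eqref{eq:D}, which is in force until Section~\ref{sec:surfaces}. With $u(v)$ as in Lemma~\ref{lem:uv}, define functionals on~$\m K$ by
\[
\m F(v)=\Im\bigl(\gamma\,\m E(u(v)+\I v)\bigr),\qquad\m N=\m M+\m F.
\]
Let $G(v)$ be the real function $c+\rho-s(\omega)$ associated with the potential $u(v)+\I v$. The almost calibrated solutions of~\eqref{eq:main} correspond to the zeros of~$G$. Since $\rho$ is now real, \eqref{eq:Mabuchi}, \eqref{eq:dE}, \eqref{eq:ddE} and Lemma~\ref{lem:key} give, along any smooth path in~$\m K$,
\begin{equation}\label{eq:reduced}
\del_t\m N=\int_X\dot v\,G(v)\,\omega^n,\qquad
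\del_t^2\m F=\int_X\rho\,\bigl(\kappa+\abs{Z-V}^2\bigr)\,\omega^n.
\end{equation}
As $\rho>0$, the functional $\m F$ is convex along every smooth path with $\kappa\geq0$.

Write $\omega_v=\omega_*+\I\del\delbar v$. Two points $v_0,v_1\in\m K$ are joined by a unique \emph{weak geodesic}~$v_t$, which solves the Dirichlet problem for the homogeneous complex Monge-Amp\`ere equation and is constant in~$t$ if $v_0=v_1$. We use the following results about it, in which $h=\dot v_0$ is the initial velocity.
\begin{enumerate}
\item[(W1)] (\cite{Che00,Blo}.) For each $\varepsilon>0$ there is a smooth path in~$\m K$ from $v_0$ to $v_1$ with $\kappa\,\omega^n=\varepsilon\,\omega_*^n$. As $\varepsilon\to0$, these paths converge to $v_t$ in $C^1([0,1]\times X)$. Consequently $v_t$ is convex in~$t$, and $\m I(v_1)-\m I(v_0)=\int_Xh\,\omega_{v_0}^n$.
\item[(W2)] (Comparison principle, see~\cite{Blo}.) Any two weak geodesics satisfy
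\[
v_t'-v_t\leq(1-t)\max(v_0'-v_0)+t\max(v_1'-v_1).
\]
Comparison with the constant path $v_0$ gives $\abs{h}\leq\max\abs{v_1-v_0}$.
\item[(W3)] (\cite[Theorem~1.1 and Lemma~3.5]{BB}.) We have
\[
\m M(v_1)-\m M(v_0)\geq\int_Xh\,\bigl(c-s(\omega_{v_0})\bigr)\,\omega_{v_0}^n.
\]
By the last identity in~(W1), the value of $c$ plays no role here.
\end{enumerate}
The functional $\m F$ is convex along the smooth paths in~(W1). Letting $\varepsilon\to0$ gives $\m F(v_1)-\m F(v_0)\geq\int_Xh\,\rho\,\omega_{v_0}^n$, with $\rho$ evaluated at~$v_0$. Adding~(W3), we obtain
\begin{equation}\label{eq:slope}
\m N(v_1)-\m N(v_0)\geq\int_Xh\,G(v_0)\,\omega_{v_0}^n\qquad\text{for all }v_0,v_1\in\m K.
\end{equation}
In particular, every zero of $G$ minimises~$\m N$. The next step is to differentiate~\eqref{eq:slope} in~$v_0$.

\begin{prop}\label{prop:velocity}
If $G(v_0)=G(v_1)=0$, then $h$ is smooth and its gradient $\nabla^{1,0}h$ with respect to $\omega_{v_0}$ is holomorphic.
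\end{prop}
\begin{proof}
Put $\omega=\omega_{v_0}$ and fix a smooth real function~$w$. For small $r>0$, let $v^r_t$ be the weak geodesic from $v_0+rw$ to~$v_1$, and let $h_r$ be its initial velocity.

We first check that $h_r\to h$ in~$L^1$ as $r\to0$. By~(W2), the $h_r$ are uniformly bounded and $v_t^r\to v_t$ uniformly. Convexity gives $h_r\leq(v^r_t-v^r_0)/t$. Letting $r\to0$ and then $t\to0$, we get $\limsup h_r\leq h$ pointwise, so $\int_X(h_r-h)_+\,\omega^n\to0$. The formula for $\m I$ in~(W1) gives $\int_X(h_r-h)\,\omega^n\to0$, and the $L^1$ convergence follows.

Let $L$ be the linearisation of $G$ at~$v_0$, so that $G(v_0+rw)=rLw+O(r^2)$ uniformly on~$X$. Since $v_1$ minimises~$\m N$, inequality~\eqref{eq:slope} gives
\[
\int_Xh_r\,G(v_0+rw)\,\omega_{v_0+rw}^n\leq0.
\]
Divide by $r$ and let $r\to0$. Doing the same for~$-w$, we find
\begin{equation}\label{eq:weak}
\int_Xh\,Lw\,\omega^n=0\qquad\text{for all }w\in C^\infty(X,\R).
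\end{equation}
By~\eqref{eq:lin} and the usual formula for the variation of the scalar curvature,
\[
Lw=\Delta^2w+\langle\mathrm{Ric}(\omega),\I\del\delbar w\rangle+\rho\,(PQ^{-1}P+Q-\Delta)w,
\]
where $Q^{-1}$ is the Green operator of~$Q$. Thus $L$ is $\Delta^2$ plus a pseudodifferential operator of order at most two, and its formal adjoint $L^*$ is elliptic. Equation~\eqref{eq:weak} says that $L^*h=0$ weakly, so $h$ is smooth.

We may now take $w=h$ in~\eqref{eq:weak}. Along the path $v_0+th$, the terms of~\eqref{eq:Mabuchi} and~\eqref{eq:reduced} containing $\kappa$ cancel at $t=0$, because $G(v_0)=0$. Hence
\[
0=\int_Xh\,Lh\,\omega^n=\del_t^2\big|_{t=0}\,\m N(v_0+th)=\int_X\bigl(\abs{\delbar V}^2+\rho\,\abs{Z-V}^2\bigr)\,\omega^n,
\]
and $V=\nabla^{1,0}h$ is holomorphic.
\end{proof}

The group $\Autr$ is the identity component of the group of automorphisms that act trivially on the Albanese torus. It is closed in $\mathrm{Aut}(X)$, and its Lie algebra consists of the holomorphic vector fields with a zero~\cite[Theorem~1]{LS}. Being connected, it preserves~$\aC$, and so it acts on the almost calibrated solutions of~\eqref{eq:main}.

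For K\"ahler forms $\omega$ and $\omega'=\omega+\I\del\delbar\psi$, put $\delta(\omega,\omega')=\osc\psi=\max\psi-\min\psi$. The next lemma is a weak form of the known properness of the action of automorphisms on potentials (cf.~\cite[Proposition~1.8]{BJT}).

\begin{lemma}\label{lem:min}
For K\"ahler forms $\omega,\omega'\in\alpha$, the function $f\mapsto\delta(f^*\omega,\omega')$ attains its infimum on~$\Autr$.
\end{lemma}
\begin{proof}
Write $f^*\omega=\omega'+\I\del\delbar\psi$ and $\sigma=\tr_{\omega'}f^*\omega=n+\Delta_{\omega'}\psi$. The Chern-Lu inequality~\cite{Lu} states that $\Delta_{\omega'}\log\sigma\geq-A(1+\sigma)$, where $A>0$ depends only on curvature bounds for $\omega$ and~$\omega'$. At a maximum point of $\log\sigma+(A+1)\psi$ we get $\sigma\leq C\coloneqq A+n(A+1)$. Hence $\sigma\leq C\e^{(A+1)\osc\psi}$ on all of~$X$. Along a minimising sequence this bounds~$df$. It also bounds $d(f^{-1})$, on exchanging $\omega$ and~$\omega'$. By Montel's theorem a subsequence converges smoothly to an automorphism, which lies in~$\Autr$ and attains the infimum.
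\end{proof}

\begin{prop}\label{prop:unique}
Under assumption~\eqref{eq:D}, any two almost calibrated solutions of~\eqref{eq:main} differ by an element of~$\Autr$.
\end{prop}
\begin{proof}
Let $v_0,v_1$ be the K\"ahler potentials of the two solutions, and put $\psi=v_1-v_0$. By Lemma~\ref{lem:min}, after pulling back the first solution we may assume that
\begin{equation}\label{eq:minimal}
\delta(f^*\omega_{v_0},\omega_{v_1})\geq\osc\psi\qquad\text{for all }f\in\Autr.
\end{equation}
Convexity of $v_t$ gives $h\leq\psi$. Comparison with the constant path $v_1$ gives $v_t-v_0\geq\psi-(1-t)\max\psi$. So $h\geq\max\psi$ at every maximum point of~$\psi$ (cf.~\cite{Dar}), and
\begin{equation}\label{eq:extrema}
h(x)-h(y)\geq\osc\psi\qquad\text{whenever }\psi(x)=\max\psi\text{ and }\psi(y)=\min\psi.
\end{equation}

By Proposition~\ref{prop:velocity}, the field $\nabla^{1,0}h$ is holomorphic. It vanishes at the critical points of~$h$, so the flow $f_t$ of its real part lies in~$\Autr$. Cartan's formula gives
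\[
f_t^*\omega_{v_0}=\omega_{v_0}+\I\del\delbar w_t,\qquad w_t=\int_0^tf_r^*h\,dr=th+O(t^2).
\]
Let $x_t$ and $y_t$ be a maximum and a minimum point of $\psi-w_t$. By~\eqref{eq:minimal},
\[
\osc\psi\leq\osc(\psi-w_t)\leq\osc\psi-t\bigl(h(x_t)-h(y_t)\bigr)+O(t^2).
\]
Along a sequence $t\to0^+$, the points $x_t$ and $y_t$ converge to a maximum point $x$ and a minimum point $y$ of~$\psi$, and the last inequality gives $h(x)-h(y)\leq0$. By~\eqref{eq:extrema}, $\psi$ is constant. So the two K\"ahler forms agree, and by Lemma~\ref{lem:uv} so do the B-fields.
\end{proof}

Theorem~\ref{thm:dHYM} and Proposition~\ref{prop:unique} prove case~(a) of Theorem~\ref{thm:unique}.

\subsection{The case of surfaces}\label{sec:surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:unique} in case~(b)]
By Proposition~\ref{prop:unique} it suffices to verify~\eqref{eq:D}. Fix a K\"ahler form $\omega\in\alpha$.

Suppose that $\sin\hat\vartheta\neq0$. Following Jacob and Yau~\cite{JY}, take $\chi=B\sin\hat\vartheta-\omega\cos\hat\vartheta$ as the unknown; its class is K\"ahler by hypothesis. Since $\Omega\sin\hat\vartheta=\chi+\e^{\I\hat\vartheta}\omega$,
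\[
\abs{\gamma}^{-1}\sin^2\hat\vartheta\;\rho\,\omega^2=\e^{-\I\hat\vartheta}\chi^2+2\,\chi\wedge\omega+\e^{\I\hat\vartheta}\omega^2.
\]
The left-hand side has real integral, so $[\chi]^2=\alpha^2$. By Yau's theorem~\cite{Yau} we can choose $\chi$ K\"ahler with $\chi^2=\omega^2$. The arithmetic-geometric mean inequality then gives $\chi\wedge\omega\geq\omega^2$. The right-hand side is therefore real and at least $2(1+\cos\hat\vartheta)\,\omega^2>0$.

If $\sin\hat\vartheta=0$, the hypothesis forces $\gamma<0$, and $\alpha\cdot\beta=0$ because $\gamma(\aC)^2$ is real. The $\omega$-harmonic form $B\in\beta$ then has trace zero. If its eigenvalues are $\pm\lambda$, we get $\rho=-\gamma(1+\lambda^2)>0$.
\end{proof}

\end{document}
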